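\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MA}{\mathcal{M}}
\newcommand{\JO}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CLP}{\textnormal{[C-LP]}}
\newcommand{\jn}{j_{\mathrm{new}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}

\title{Santa Claus Schedules Jobs without Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svensson proved that the optimal makespan of the restricted assignment
problem can be estimated in polynomial time within a factor
$33/17+\epsilon$, by bounding the integrality gap of the configuration
LP. Jansen and Rohwedder simplified his argument and lowered the constant
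to $11/6$. Both proofs design a local search algorithm and show that it
terminates by means of a lexicographic potential.

We prove the bound $11/6$ by a short extremal argument. In a minimal
counterexample we delete allowed job--machine pairs for as long as two
simple conditions can be maintained, and then compare the LP with the
assignments that have become forced. There is no local search and hence
no termination analysis.
\end{abstract}

\section{Introduction}

In the restricted assignment problem we are given a set $\JO$ of jobs
and a set $\MA$ of machines. Job $j$ has a size $p_j>0$ and a nonempty
set $\Gamma(j)\subseteq\MA$ of machines that can process it. A schedule
assigns each job $j$ to a machine in $\Gamma(j)$. The load of a machine
is the total size of its jobs, and the goal is to minimize the largest
load, called the makespan.

Lenstra, Shmoys, and Tardos~\cite{LST90} gave a $2$-approximation
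algorithm, which works more generally on unrelated machines, and showed
that any factor below $3/2$ is NP-hard to achieve.
Svensson~\cite{Sve12} was the first to obtain a constant below $2$ for
estimating the optimum of the restricted problem. He proved that the
configuration LP has integrality gap at most $33/17$. Jansen and
Rohwedder~\cite{JR17} improved this to $11/6$, and gave further
versions of their argument in~\cite{JR18,JR20}. The best known bounds on
the gap are still $3/2$ and $11/6$ (see, e.g.,~\cite{EMV26}).

We give a new proof of the upper bound, and thereby of the following
theorem. Since $11/6<33/17$, it contains the main result
of~\cite{Sve12}.

\begin{theorem}\label{thm:intro}
For every fixed $\epsilon>0$ there is a polynomial time algorithm that,
given an instance of the restricted assignment problem with optimal
makespan $\OPT$, returns a number between $\OPT$ and
$(11/6+\epsilon)\OPT$.
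\end{theorem}

The earlier proofs descend from the local search of Asadpour, Feige, and
Saberi~\cite{AFS12} for the Santa Claus problem, which in turn builds on
work of Haxell~\cite{Hax95}. The simplest one we know
is~\cite[Section~3]{JR20}. It keeps a schedule and an ordered list of
pending moves. For every prefix of the list it defines which machines
repel which jobs, using sets of immovable small jobs and size
thresholds. Moves are chosen by a priority rule, and termination is
proved by an induction that compares all of this data before and after a
job is moved.

Our proof needs none of these objects, because it does not follow a
single schedule. We consider \emph{all} schedules of small makespan that
leave out one given job, and call an assignment \emph{forced} if they
all use it. An assignment that is not forced can be forbidden without
losing every schedule, and a forced assignment remains forced when this
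is done. So nothing is ever undone, and it suffices to examine a
suitable minimal set of allowed assignments.

The accounting is inherited from the earlier proofs. Paying for a
lightly loaded machine with a heavily loaded one is Svensson's
idea~\cite{Sve12}. The threshold $1/2$, the weights $\min\{p_j,5/6\}$,
and the idea of clearing big jobs off a machine from the smallest upward
are due to Jansen and Rohwedder~\cite{JR17,JR20}, and the estimates in
Lemma~\ref{lem:exists} condense their verification of dual feasibility.
What is new is the argument with forced assignments that replaces the
algorithm. It has relatives in the theory of independent transversals,
where proofs proceed by successively narrowing a family of partial
solutions~\cite{ABZ07} or by passing to an edge-minimal
counterexample~\cite{Hax11}. For the Santa Claus problem, local search
has been replaced by topological arguments that delete edges and
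vertices of a conflict graph~\cite{HS23,BH26}. We use no result from
these works.

Section~\ref{sec:overview} introduces forced assignments and illustrates
them on the bound $2$. Section~\ref{sec:main} proves the bound $11/6$.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq\JO$ we write $p(X)=\sum_{j\in X}p_j$, and likewise for
other vectors indexed by jobs. A \emph{configuration} for machine $i$
and target $T$ is a set $C\subseteq\{j: i\in\Gamma(j)\}$ with
$p(C)\le T$. Let $\CC(i,T)$ be the family of these sets. The
configuration LP asks for numbers $x_{i,C}\ge 0$ such that
\[
\CLP\qquad
\sum_{C\in\CC(i,T)}x_{i,C}\le 1\quad(i\in\MA),
\qquad
\sum_{i\in\MA}\ \sum_{C\in\CC(i,T):\,j\in C}x_{i,C}\ge 1\quad(j\in\JO).
\]
Let $\OPTLP$ be the least $T$ for which it is feasible. Every schedule
gives a solution, so $\OPTLP\le\OPT$.

As in~\cite{Sve12,JR17}, the passage from the integrality gap to an
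estimation algorithm uses the following standard fact, obtained by the
method of Bansal and Sviridenko~\cite{BS06}: \emph{for every fixed
$\delta>0$ one can compute in polynomial time a number $T^*$ with
$\OPTLP\le T^*\le(1+\delta)\OPTLP$.}\footnote{We recall the reason. Let
$n=|\JO|$ and fix a rational $\eta>0$ with $(1+\eta)^2\le1+\delta$.
Given $T$, round all sizes down to multiples of $\eta T/n$. Separation
for the dual of the rounded LP is a knapsack problem with integer sizes
and capacity at most $n/\eta$, so dynamic programming and the ellipsoid
method decide feasibility in polynomial time. If the rounded LP is
infeasible then $\OPTLP>T$, and otherwise $\OPTLP\le(1+\eta)T$. Try
$T=(1+\eta)^t\max_jp_j$ for $t=0,1,\dots$, and return $(1+\eta)T$ at the
first success, which comes after $O(1+\eta^{-1}\log n)$ trials.}
The bound on the gap itself uses no outside result.

\section{Overview of Techniques: Forced Assignments}\label{sec:overview}

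Suppose that \CLP{} is feasible for a target $T$. We scale so that $T=1$
and write $\CC(i)=\CC(i,1)$. Every job lies in some configuration, so
all sizes are at most $1$. We want a schedule of makespan at most $1+R$,
for a given constant $R>0$.

Assume that there is none, and take such a counterexample with as few
jobs as possible. Fix any job $\jn$. A \emph{valid schedule} is a
schedule of $\JO\setminus\{\jn\}$ with makespan at most $1+R$. Removing
a job keeps \CLP{} feasible, so a valid schedule exists. We regard a
schedule as a subset of the set of \emph{edges}
$E=\{(j,i): j\in\JO,\ i\in\Gamma(j)\}$.

\begin{definition}
A set $H\subseteq E$ is \emph{viable} if it contains a valid schedule.
An edge of a viable set $H$ is \emph{forced} if it belongs to every
valid schedule in $H$, and \emph{optional} otherwise. We let
\[
F_i(H)=\{j:(j,i)\text{ is forced in }H\}
\qquad\text{and}\qquad
F(H)=\{\jn\}\cup\bigcup_{i\in\MA}F_i(H).
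\]
\end{definition}

The union is disjoint, and we omit $H$ when it is clear. Two facts are
immediate from the definition. Deleting one optional edge preserves
viability. A forced edge of $H$ belongs to, and is forced in, every
viable subset of $H$.

Call machine $i$ \emph{settled} if it has no optional edge. Every valid
schedule in $H$ then gives it exactly the jobs $F_i$. We can
\emph{settle} any machine by deleting optional edges at it, one at a
time, until none is left. Doing so is useful because of the following
observation.

\begin{observation}\label{obs}
Let $(j,i)$ be an optional edge of a viable set $H$, with $j\in F(H)$.
Then every valid schedule in $H$ has load greater than $1+R-p_j$ on $i$.
\end{observation}

\begin{proof}
Otherwise some valid schedule in $H$ has room for $j$ on $i$. If
$j=\jn$, placing it there schedules all jobs. If $j\ne\jn$, then $j$ has
a forced edge to another machine, and moving $j$ to $i$ gives a valid
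schedule in $H$ without that edge. Both are impossible.
\end{proof}

The rest of this section is motivation and is not used later.

\paragraph{The bound $2$.}
Let $R=1$, and start with $H=E$ and $A=\emptyset$. While some $j\in F$
has an optional edge $(j,i)$, settle $i$ and add it to $A$. By
Observation~\ref{obs}, $p(F_i)>1$ for every $i\in A$. Only edges at
machines of $A$ are deleted. So in the end neither $\jn$ nor any job
forced on $A$ is allowed on a machine outside $A$. These jobs have total
size greater than $|A|$, which contradicts the feasibility of \CLP.

\paragraph{Below $2$.}
If $R<1$, a machine settled on behalf of a job of size $1$ is only
guaranteed a load of $R$. We therefore delete its edges more cautiously,
those of big jobs first, and stop at the first edge that cannot be
deleted. If the job of that edge is big, we leave the machine unsettled:
this job can stand in for any job whose edge was deleted. If the job is
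small, it leads to a second machine with a high load, and we settle the
two machines together.

\section{Proof of Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
If \CLP{} is feasible for a target $T$, then there is a schedule of
makespan at most $\frac{11}{6}T$.
\end{theorem}

Theorem~\ref{thm:intro} follows by computing $T^*$ as in
Section~\ref{sec:prelim} with $\delta=6\epsilon/11$ and returning
$\frac{11}{6}T^*$.

To prove Theorem~\ref{thm:main}, we take a minimal counterexample as in
Section~\ref{sec:overview}, with $T=1$ and $R=5/6$. A job is \emph{big}
if its size exceeds $1/2$ and \emph{small} otherwise. A configuration
contains at most one big job.

\paragraph{Weights.}
Give job $j$ the weight $z_j=\min\{p_j,5/6\}$. Every set $X$ of jobs
with $p(X)\le 11/6$, and in particular every set $F_i$, satisfies
\begin{equation}\label{eq:z}
z(X)\ge\min\{p(X),\,5/6\}
\qquad\text{and}\qquad
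z(X)\ge p(X)-1/6 .
\end{equation}
The first inequality is clear. So is the second if at most one job of
$X$ is larger than $5/6$, and otherwise $z(X)\ge 10/6\ge p(X)-1/6$.

\paragraph{Admissible pairs.}
We allow arbitrary deletions at a set $A$ of machines that carry enough
weight on average. At the other machines we allow only the deletion of
big jobs for which a forced job can stand in.

\begin{definition}
A pair $(H,A)$, with $H\subseteq E$ viable and $A\subseteq\MA$, is
\emph{admissible} if
\begin{enumerate}
\item[\textnormal{(A1)}] every machine in $A$ is settled, and
  $\sum_{i\in A}z(F_i)\ge|A|$;
\item[\textnormal{(A2)}] whenever $(j,i)\in E\setminus H$ and
  $i\notin A$, we have $1/2<p_j\le p_k$ for some $k\in F_i$.
\end{enumerate}
A \emph{potential move} is an optional edge $(j,i)$ of $H$ with $j\in F$
and $p(F_i)+p_j\le 11/6$.
\end{definition}

\subsection{Analysis}

The pair $(E,\emptyset)$ is admissible, so there is an admissible pair
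with $|H|$ minimum. Lemma~\ref{lem:exists} below shows that it has a
potential move, and Lemma~\ref{lem:shrink} shows that $|H|$ is then not
minimum. This contradiction proves Theorem~\ref{thm:main}.

\subsubsection{Existence of potential moves}

\begin{lemma}\label{lem:exists}
Every admissible pair $(H,A)$ has a potential move.
\end{lemma}

\begin{proof}
Let $y_i=\max\{z(C): C\in\CC(i),\ C\subseteq F\}$, so that
$0\le y_i\le1$. If $x$ is a solution of \CLP, then
\[
\sum_{i\in\MA}z(F_i)\;<\;z(F)
\;\le\;\sum_{i\in\MA}\sum_{C\in\CC(i)}x_{i,C}\,z(C\cap F)
\;\le\;\sum_{i\in\MA}y_i ,
\]
where the first inequality is strict because of $\jn$. By (A1),
$\sum_{i\in A}z(F_i)\ge|A|\ge\sum_{i\in A}y_i$. Hence there are a machine
$i\notin A$ and a configuration $C\in\CC(i)$ with $C\subseteq F$ and
\begin{equation}\label{eq:violated}
z(F_i)<z(C)\le 1 .
\end{equation}
Let $j$ be a smallest job of the nonempty set $C\setminus F_i$. We claim
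that $(j,i)$ is a potential move. Since $j\in F\setminus F_i$, it
suffices to show that $(j,i)\in H$ and $p(F_i)+p_j\le 11/6$.

\medskip\noindent\emph{Case 1: $j$ is small.}
Then $(j,i)\in H$ by (A2). By \eqref{eq:z} and \eqref{eq:violated},
\[
p(F_i)+p_j\le z(F_i)+\tfrac16+\tfrac12<\tfrac{11}{6}.
\]

\noindent\emph{Case 2: $j$ is big.}
The other jobs of $C$ are then small, and they lie in $F_i$ by the
choice of $j$. Every $k\in F_i$ has $z_k<z_j$, since otherwise $k$ would
be big and $z(F_i)\ge z(C\setminus\{j\})+z_k\ge z(C)$. As
$z_j=\min\{p_j,5/6\}$, it follows that $p_k=z_k<p_j$ for all $k\in F_i$.
Thus $(j,i)\in H$ by (A2), and
\[
p(F_i)=z(F_i)<z(C)\le\tfrac56+(1-p_j)=\tfrac{11}{6}-p_j .\qedhere
\]
\end{proof}

\subsubsection{Deleting edges}

\begin{lemma}\label{lem:shrink}
If an admissible pair $(H,A)$ has a potential move, then there is an
admissible pair with fewer edges.
\end{lemma}

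\begin{proof}
Let $(j,i)$ be the potential move. By Observation~\ref{obs}, in every
valid schedule in $H$ the load of $i$ is greater than
\begin{equation}\label{eq:load}
\tfrac{11}{6}-p_j\;\ge\;\max\bigl\{p(F_i(H)),\,\tfrac56\bigr\}.
\end{equation}
In particular, every such schedule uses an optional edge at $i$.

List the optional edges of $H$ at $i$: first those of big jobs, in order
of nondecreasing size, and then those of small jobs. Delete them in this
order, and stop at the first edge $(k,i)$ whose deletion would destroy
viability. We do stop, because every valid schedule in $H$ uses a listed
edge. We delete at least one edge, because the first one is optional.
The result is a viable set $H'\subsetneq H$ in which $(k,i)$ is forced.

In both cases below, only machines with an optional edge in $H$ lose
edges, and these lie outside $A$. Since forced edges stay forced, (A1)
continues to hold for $A$, and (A2) continues to hold for the edges of
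$E\setminus H$.

\medskip\noindent\emph{Case 1: $k$ is big.}
The newly deleted edges all join $i$ to big jobs of size at most $p_k$,
and $k\in F_i(H')$. So $(H',A)$ is admissible.

\medskip\noindent\emph{Case 2: $k$ is small.}
As $(k,i)$ is optional in $H$, some valid schedule in $H$ uses an edge
$(k,i')$ with $i'\ne i$. This edge has not been deleted. It is optional
in both $H$ and $H'$, because the valid schedules in $H'$ put $k$ on
$i$. By Observation~\ref{obs} applied to $H'$, every valid schedule in
$H'$ has load greater than $11/6-p_k\ge 4/3$ on $i'$. By
\eqref{eq:load}, it also has load greater than $5/6$ on $i$.

Now settle $i$ and $i'$, obtaining a viable set $H''\subseteq H'$. The
two loads are then $p(F_i(H''))$ and $p(F_{i'}(H''))$, so \eqref{eq:z}
gives
\[
z(F_i(H''))+z(F_{i'}(H''))\;\ge\;
\tfrac56+\bigl(\tfrac43-\tfrac16\bigr)\;=\;2 .
\]
Hence (A1) holds for $A\cup\{i,i'\}$. All newly deleted edges are at $i$
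or $i'$, so (A2) holds as well, and $(H'',A\cup\{i,i'\})$ is admissible.
\end{proof}

\section{Conclusions}

The bound $11/6$ on the integrality gap, and with it Svensson's theorem,
follows from one extremal choice and two short lemmas. The constant is
that of Jansen and Rohwedder, and we have not improved it. It is
determined by the last display: for general $R$ and weights
$\min\{p_j,R\}$, the two machines contribute $R$ and $2R-1/2$, which sum
to $2$ when $R=5/6$. Observation~\ref{obs} holds for every viable set,
so other deletion orders can be tried without a new termination proof.
This may help in narrowing the interval $[3/2,11/6]$.

Our argument does not give an efficient way to find the schedule, since
deciding whether an edge is forced is itself a scheduling problem. For
that purpose local search remains the better tool: it attains
$11/6+\epsilon$ in quasi-polynomial time~\cite{JR20}. To our knowledge,
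it is still open whether a schedule within a constant factor below $2$
can be found in polynomial time.

\begin{thebibliography}{99}

\bibitem{ABZ07}
R.~Aharoni, E.~Berger, and R.~Ziv.
Independent systems of representatives in weighted graphs.
\emph{Combinatorica}, 27(3):253--267, 2007.

\bibitem{AFS12}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{Proceedings of STOC}, pages 31--40, 2006.

\bibitem{BH26}
K.~Boehmer and C.-C.~Huang.
Integrality gap of 3.4 for Santa Claus: a topology-based analysis.
arXiv:2611.15392, 2026.

\bibitem{EMV26}
K.~I.~Encz, M.~Mastrolilli, and E.~Vercesi.
Integrality gap preserving reductions.
arXiv:2609.19967, 2026.

\bibitem{Hax95}
P.~Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11(3):245--248, 1995.

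\bibitem{Hax11}
P.~Haxell.
On forming committees.
\emph{American Mathematical Monthly}, 118(9):777--788, 2011.

\bibitem{HS23}
P.~Haxell and T.~Szab\'o.
Improved integrality gap in max-min allocation: or topology at the North
Pole.
In \emph{Proceedings of SODA}, 2023. arXiv:2202.01143.

\bibitem{JR17}
K.~Jansen and L.~Rohwedder.
On the configuration-LP of the restricted assignment problem.
In \emph{Proceedings of SODA}, 2017. arXiv:1611.01934.

\bibitem{JR18}
K.~Jansen and L.~Rohwedder.
Compact LP relaxations for allocation problems.
In \emph{Proceedings of SOSA}, 2018.

\bibitem{JR20}
K.~Jansen and L.~Rohwedder.
A quasi-polynomial approximation for the restricted assignment problem.
\emph{SIAM Journal on Computing}, 49(6):1083--1108, 2020.
Section numbers refer to arXiv:1701.07208.

\bibitem{LST90}
J.~K.~Lenstra, D.~B.~Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
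\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{Sve12}
O.~Svensson.
Santa Claus schedules jobs on unrelated machines.
\emph{SIAM Journal on Computing}, 41(5):1318--1341, 2012.
arXiv:1011.1168.

\end{thebibliography}

\end{document}
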